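\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs for a system with unobserved balking]{Short proofs of the limit theorems\\ for a service system with unobserved balking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper considers a multi-server queue in which customers who face too long a delay leave without being recorded. Inoue, Ravner and Mandjes estimated the patience distribution by maximum likelihood and obtained three limit theorems: strong consistency, asymptotic normality, and an exponential limit when patience is constant. We give short proofs of all three.

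Consistency follows from one inequality for the logarithm and the monotonicity of the joining probability, without the original tail and equicontinuity conditions. A single martingale identity supplies what the usual Taylor expansion needs for normality. The exponential limit is read off from a likelihood ratio with mean one. We also make explicit the regularity that the original proofs use without listing it, and show by example that normality can fail in its absence.
\end{abstract}

\maketitle

\section{Introduction}

A service provider who announces delays loses some customers, and often has no record of them. The losses do leave a trace, because the recorded arrivals thin out when the delay is long. Inoue, Ravner and Mandjes \cite{IRM} turned this trace into a maximum likelihood estimator (MLE) of the patience distribution in the M/G/$s$\,+\,$H$ queue. For continuous patience they showed that the MLE is strongly consistent and asymptotically normal. For constant patience they showed that its error is of order $1/n$ and asymptotically exponential.

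The goal of this paper is to derive these results from as little as possible. We use two features of the model. The hazard rate of the next recorded arrival is explicit, and the probability of joining is a non-increasing function of the delay.

\subsection{Contributions}
Our Theorems 1--3 correspond to Theorems 1--3 of \cite{IRM}. No result of that paper is used in the proofs.

\begin{itemize}
\item[$\circ$] \emph{Consistency.} The original proof establishes a uniform law of large numbers for the log-likelihood, through a tail estimate for an envelope, and then applies Wald's method. We replace the logarithm by a square root. What remains is bounded and monotone, so the ergodic theorem on finitely many intervals suffices. Conditions (A3) and (A5) of \cite{IRM} are not needed.
\item[$\circ$] \emph{Normality.} The final expansion is the classical one. The simplification lies in its inputs: consistency is obtained as above, and one lemma gives the martingale property of the score, its covariance, and the information identity.
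\item[$\circ$] \emph{Constant patience.} The original proof traps the estimator between maxima over two random index sets and shows that the sets have asymptotically the same size. One exact identity replaces this construction. We also obtain all moments, including the variance, whose calculation is omitted in \cite{IRM}.
\item[$\circ$] \emph{Hypotheses.} Read literally, the first two theorems of \cite{IRM} omit regularity in the parameter that their proofs use, and they are false without it (Section~\ref{sec:disc}). We prove them with these conditions made explicit. We also show that the domination condition among them is unnecessary if the smoothness assumption of \cite{IRM} holds uniformly in the delay.
\end{itemize}

\subsection{Related literature}
The closest work is \cite{IRM}. Bodas, Mandjes and Ravner \cite{BMR} extend the continuous case to periodic arrival rates, using regeneration cycles and a generic uniform convergence theorem. Podorojnyi and Ravner \cite{PR} treat balking based on the queue length, through uniform convergence of the score and a martingale central limit theorem.

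Our tools come from the statistical literature. Bounding a log-likelihood ratio by a Hellinger distance plus an empirical error is a standard device; see van de Geer \cite{G93}, and \cite{G95} for counting processes. Lemma~\ref{lem:mart} is a form of the hazard-rate isometry of Efron and Johnstone \cite{EJ}. The expansion of the score is Cram\'er's \cite[Thm.~18]{F}, adapted to counting processes by Borgan \cite{Bo}. Likelihood ratios are the classical route to non-regular limits \cite{IH}. Our contribution is to show that, in this queue, these ideas reduce each theorem to a short calculation.

\subsection{Paper organization}
Section~\ref{sec:model} describes the model and states two lemmas. Section~\ref{sec:est} treats continuous and constant patience in turn, and Section~\ref{sec:conc} concludes. Deferred proofs are in the appendix.

\section{Model and preliminaries}\label{sec:model}

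\subsection*{Model description}
There are $s$ servers, working in order of arrival. Potential customers form a Poisson process of rate $\lambda>0$. They carry i.i.d.\ service requirements distributed as $B$, with $0<\E B<\infty$, and independently of these, i.i.d.\ patience levels distributed as $Y\in[0,\infty]$. A customer joins if her patience is at least the virtual waiting time on arrival. The law of $Y$ depends on a parameter $\theta\in\Theta$ with true value $\theta_0$, and we write
\[
h_\theta(x):=\P_\theta(Y\geqslant x),\qquad h_0:=h_{\theta_0}.
\]
Each $h_\theta$ belongs to the class $\mathcal H$ of non-increasing functions from $[0,\infty)$ to $[0,1]$, and $h_\theta(0)=1$. All probabilities are taken under $\theta_0$.

Number the joining customers $0,1,2,\ldots$, with customer $0$ arriving at time $0$. Let $W_i$ and $V_i$ be the virtual waiting times just before and just after the arrival of customer $i$. Let $A_i$ be the time between the arrivals of customers $i-1$ and $i$. The history up to the arrival of customer $i$, including her service requirement, is denoted by $\F_i$. Between effective arrivals the virtual waiting time decreases at unit rate until it reaches zero. Thinning the Poisson process therefore shows that, given $\F_{i-1}$,
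\begin{equation}\label{eq:dyn}
A_i\ \text{ has hazard rate }\ t\mapsto\lambda h_0\big((V_{i-1}-t)^+\big),\qquad W_i=(V_{i-1}-A_i)^+.
\end{equation}
For a function $f$ on $[0,\infty)$, define
\[
\Lambda_i(f):=\lambda\int_0^{A_i}f\big((V_{i-1}-t)^+\big)\diff t,
\qquad
\xi_i(f):=f(W_i)-\Lambda_i(fh_0).
\]

\subsection*{Stationary distribution}
As in \cite[Remark 1 and (A2)]{IRM}, we assume throughout that the queue is stable and that the Markov chain of residual work at effective arrivals is stationary.

From any state, the system empties before the next arrival with positive probability, and then starts afresh. The chain, with the interarrival time adjoined, is thus irreducible and has a unique invariant law \cite[Ch.~10]{MT}. Hence the stationary sequence $(V_{i-1},A_i)$ is ergodic. Moreover, $\E A_1\leqslant \E B+1/\lambda$. Indeed, $\sum_{i\leqslant n}(V_{i-1}-W_i)$ is at most $V_0$ plus the service requirements of customers $1,\ldots,n-1$, and the remaining part of $A_i$ has mean at most $1/\lambda$. It follows that
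\[
\mu(f):=\E\Lambda_1(f)
\]
defines a finite measure. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:mart}
{\rm (a)} If $f\geqslant0$, then $\E[f(W_i)\mid\F_{i-1}]=\E[\Lambda_i(fh_0)\mid\F_{i-1}]$. In particular, $\E f(W_1)=\mu(fh_0)$.

{\rm (b)} If $\E f(W_1)^2<\infty$, then the $\xi_i(f)$ are martingale differences, and $\E\xi_1(f)^2=\E f(W_1)^2$.
\end{lemma}

\begin{lemma}\label{lem:reach}
If $h_0(x)>0$, then there are $m\in\mathbb N$ and $\delta>0$ such that, for every $i$,
\[
\P\big(\max\{V_i,\ldots,V_{i+m-1}\}>x\mid\F_i\big)\geqslant\delta\quad\text{a.s.}
\]
In particular, $\P(V_0>x)>0$.
\end{lemma}

By the ergodic theorem, $\mu/\mu(1)$ is the long-run distribution of the virtual waiting time. Let $v$ be its density on $(0,\infty)$, and let $P_\ell$ be the loss probability. Lemma~\ref{lem:mart}(a) gives $\mu(h_0)=1$, so that $1-P_\ell=1/\mu(1)$. Between the arrivals of customers $0$ and $1$, each level in $(W_1,V_0]$ is passed once, at unit speed. Hence $\mu$ has density
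\begin{equation}\label{eq:dens}
\frac{v(x)}{1-P_\ell}=\lambda\,\P(W_1<x\leqslant V_0),\qquad x>0,
\end{equation}
which fixes the left-continuous version of $v$. Since $\P(W_1=0\mid\F_0)\geqslant e^{-\lambda V_0}$, Lemma~\ref{lem:reach} shows that
\begin{equation}\label{eq:pos}
v(x)>0\quad\text{whenever } x>0 \text{ and } h_0(x)>0.
\end{equation}

\section{Parametric estimation procedure}\label{sec:est}

As in the three theorems of \cite{IRM}, the rate $\lambda$ is known. By \eqref{eq:dyn}, the conditional log-likelihood is, up to the constant $n\log\lambda$,
\[
\ell_n(\theta)=\sum_{i=1}^n\big(\log h_\theta(W_i)-\Lambda_i(h_\theta)\big),
\]
with $\log0=-\infty$. The MLE $\hat\theta_n$ is any measurable maximizer of $\ell_n$ over $\Theta$. Lemma~\ref{lem:mart}(a) gives $h_0(W_i)>0$ a.s., so $\ell_n(\theta_0)$ is finite.

\subsection{Continuous patience-level distribution}
In this subsection $h_0$ is continuous. Derivatives are taken in $\theta$, and $\Psi_i(\theta)$ is the Hessian of the $i$-th term of $\ell_n$. We keep the labels (A1) and (A4) from \cite{IRM}. The conditions labelled (B) are discussed below.

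\begin{assumption}
The following conditions are used where indicated.
\begin{enumerate}
\item[{\rm (A1)}] $\Theta\subset\mathbb R^p$ is compact and has $\theta_0$ as an interior point.
\item[{\rm (A4)}] For each $x$, the map $\theta\mapsto h_\theta(x)$ is $C^2$, and $\Psi_1(\theta_0)$ is integrable.
\item[{\rm (B1)}] For each $x$, the map $\theta\mapsto h_\theta(x)$ is continuous, and $h_\theta\neq h_0$ for $\theta\neq\theta_0$.
\item[{\rm (B2)}] The set $\{h_\theta>0\}$ does not depend on $\theta$. The function $\ell_1$ is $C^2$, with derivatives obtained under the integral sign. The matrix $I:=-\E\Psi_1(\theta_0)$ is invertible.
\item[{\rm (B3)}] For some ball $U$ around $\theta_0$, at least one of the following holds:
\[
\text{\rm (i)}\ \ \E\sup_{\theta\in U}|\Psi_1(\theta)|<\infty,
\qquad
\text{\rm (ii)}\ \sup_{\theta\in U,\,x\geqslant0}|\nabla^2h_\theta(x)|<\infty.
\]
\end{enumerate}
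\end{assumption}

\begin{theorem}\label{thm:cons}
For any parametrization, almost surely $h_{\hat\theta_n}(x)\to h_0(x)$ for all $x\geqslant0$. Under {\rm (A1)} and {\rm (B1)}, moreover, $\hat\theta_n\to\theta_0$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:norm}
Under {\rm (A1)}, {\rm (A4)} and {\rm (B1)--(B3)}, as $n\to\infty$,
\[
\sqrt n\,(\hat\theta_n-\theta_0)\to_{\rm d}\mathrm N(0,I^{-1}).
\]
\end{theorem}

\subsubsection{Discussion of assumptions}\label{sec:disc}
We have dropped (A3) and (A5) of \cite{IRM}. These are a comparison between the tails of $\inf_\theta h_\theta$ and $h_0$, and equicontinuity of the family in $x$. The conditions (B) do not restrict what the original arguments establish, for the following reasons.

\begin{enumerate}
\item Identifiability is assumed in \cite{IRM}. Continuity in $\theta$ is not listed for the consistency theorem, but some such condition is needed. In the exponential family, exchange the label of the true distribution with that of another interior point. The listed conditions for consistency still hold, but by Theorem~\ref{thm:norm} the MLE converges in probability to the old label.
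\item All parts of (B2) are used in \cite{IRM}: the common support in the proof of its Lemma~1, the derivatives in the proof of its Theorem~2, and $I^{-1}$ in the statement of that theorem.
\item Condition (B3)(i) is the domination hypothesis of \cite[Thm.~18]{F}, whose proof is invoked for Lemma~2(a) of \cite{IRM}. Condition (B3)(ii) is automatic if the continuity of the Hessian in (A4) is understood in the supremum norm over $x$. If it is understood pointwise, (B3) cannot be omitted, as the next example shows.
\end{enumerate}

\begin{example}
Let $\Theta=[-\frac12,\frac12]$, $\theta_0=0$ and $h_0(x)=e^{-x}$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $\frac12$ on $[1,\infty)$. Let $a$ be smooth, positive and even on $\Theta\setminus\{0\}$, and increase to infinity as $|\theta|\downarrow0$. For $\theta\neq0$, put
\[
h_\theta(x)=\big((1+\theta)e^{-x}-\theta e^{-2x}\big)\,\chi\big(x-a(\theta)\big).
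\]
These are distinct survival functions with uniformly bounded densities, and $h_\theta(x)\geqslant e^{-x}/4$. They are jointly smooth in $(\theta,x)$, because the last factor equals $1$ for bounded $x$ and small $\theta$. For each fixed $\theta$, the second derivatives of $h_\theta$ and $\log h_\theta$ are bounded in $x$. Also $I=\E(1-e^{-W_1})^2>0$. Thus (B1), (B2) and all of (A1)--(A5) of \cite{IRM} hold, with $f(x)=2x+1$ in (A3).

For $x\geqslant a(\theta)+1$ we have $h_\theta(x)\leqslant\frac34h_0(x)$. With $c=(1-\sqrt3/2)^2$, Lemma~\ref{lem:mart}(a) gives
\[
\mu\big((\sqrt{h_\theta}-\sqrt{h_0})^2\big)\geqslant c\,\P\big(W_1\geqslant a(\theta)+1\big),
\]
and the right side is positive by \eqref{eq:pos}. By \eqref{eq:hell} below, there are constants $\epsilon_n\to0$, not depending on $a$, such that the left side at $\theta=\hat\theta_n$ is at most $\epsilon_n$ with probability tending to one. Let $a$ grow so slowly that $c\,\P(W_1\geqslant a(1/n)+1)>\epsilon_n$ for large $n$. Then $\P(|\hat\theta_n|<1/n)\to1$. So $\sqrt n\,\hat\theta_n$ tends to zero, and not to $\mathrm N(0,I^{-1})$. \hfill$\diamond$
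\end{example}

\subsubsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Let $M_i$ be either of the random measures $f\mapsto\Lambda_i(f)$ and $f\mapsto f(W_i)/\sqrt{h_0(W_i)}$. Its mean $M$ is $f\mapsto\mu(f)$ or $f\mapsto\mu(f\sqrt{h_0})$, respectively, and is finite. Write $\bar M_n$ for the average of $M_1,\ldots,M_n$.

Given $\eta>0$, split $[0,\infty)$ into finitely many cells $C$, each a point or an open interval of $M$-mass at most $\eta$. The oscillations of any $f\in\mathcal H$ over the cells sum to at most one. So $f$ lies between two $[0,1]$-valued step functions whose $M$-integrals differ by at most $\eta$, and
\[
\sup_{f\in\mathcal H}|\bar M_n(f)-M(f)|\leqslant\eta+\sum_C|\bar M_n(C)-M(C)|.
\]
By the ergodic theorem, the left side tends to zero a.s.

Now use $\log u\leqslant2\sqrt u-2$, the fact that $h_\theta$ and $\sqrt{h_\theta}$ lie in $\mathcal H$, and $\mu(h_0)=1$. For all $\theta$ at once,
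\begin{align*}
\frac{\ell_n(\theta)-\ell_n(\theta_0)}n
&\leqslant\frac1n\sum_{i=1}^n\Big(2\sqrt{h_\theta(W_i)/h_0(W_i)}-2-\Lambda_i(h_\theta)+\Lambda_i(h_0)\Big)\\
&\leqslant2\mu\big(\sqrt{h_\theta h_0}\big)-\mu(h_\theta)-\mu(h_0)+\Delta_n,
\end{align*}
where $\Delta_n\to0$ a.s.\ and $\Delta_n$ does not depend on the family. At $\theta=\hat\theta_n$ the left side is non-negative, so
\begin{equation}\label{eq:hell}
\mu\Big(\big(\sqrt{h_{\hat\theta_n}}-\sqrt{h_0}\big)^2\Big)\leqslant\Delta_n\to0\quad\text{a.s.}
\end{equation}

By Helly's selection theorem, every subsequence of $h_{\hat\theta_n}$ has a further subsequence converging pointwise to some $h\in\mathcal H$ with $h(0)=1$. By \eqref{eq:hell} and \eqref{eq:pos}, $h=h_0$ Lebesgue-a.e.\ on the interval $\{h_0>0\}$. As $h$ is monotone and $h_0$ is continuous, they agree on the whole interval, and both vanish beyond it. This proves the first claim. Under (A1) and (B1), any limit point $\theta^*$ of $\hat\theta_n$ then satisfies $h_{\theta^*}=h_0$, and so equals $\theta_0$.
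\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Put $g=\nabla h_{\theta_0}/h_0$ and $f=\nabla^2h_{\theta_0}/h_0$, with $0/0=0$. Differentiation gives
\[
\nabla\ell_n(\theta_0)=\sum_{i=1}^n\xi_i(g),\qquad
\Psi_1(\theta_0)=\xi_1(f)-g(W_1)g(W_1)^\top.
\]
The integral $\int_0^{V_0}|\nabla^2h_{\theta_0}|\diff x$ is a.s.\ finite. Indeed, $\Psi_1(\theta_0)$ contains the integral over $[0,V_0]$ on the event $\{W_1=0\}$, which has positive probability given $\F_0$. As $f(0)=0$, Lemma~\ref{lem:mart}(a) applies to the positive and negative parts of the entries of $f$, and gives $\E[\xi_1(f)\mid\F_0]=0$. Taking first the trace and then the entries of $\Psi_1(\theta_0)$, we obtain
\[
\E|g(W_1)|^2<\infty,\qquad I=\E\big[g(W_1)g(W_1)^\top\big].
\]

Normalized sums of stationary ergodic martingale differences with variance $\sigma^2<\infty$ converge in distribution to $\mathrm N(0,\sigma^2)$ \cite{Bi}. By Lemma~\ref{lem:mart}(b), applied to each linear combination of the entries of $g$,
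\begin{equation}\label{eq:clt}
Z_n:=n^{-1/2}\nabla\ell_n(\theta_0)\to_{\rm d}\mathrm N(0,I).
\end{equation}

Assume (B3)(i); the alternative (ii) is treated in the appendix. By Theorem~\ref{thm:cons}, $\hat\theta_n$ is eventually interior, so that $\nabla\ell_n(\hat\theta_n)=0$. Hence
\[
Z_n=J_n\sqrt n\,(\hat\theta_n-\theta_0),\qquad
J_n:=-\frac1n\sum_{i=1}^n\int_0^1\Psi_i\big(\theta_0+u(\hat\theta_n-\theta_0)\big)\diff u.
\]
For every small $\eta>0$, consistency and the ergodic theorem give
\[
\limsup_{n\to\infty}|J_n-I|\leqslant\E\sup_{|\theta-\theta_0|\leqslant\eta}|\Psi_1(\theta)-\Psi_1(\theta_0)|\quad\text{a.s.}
\]
The right side tends to zero with $\eta$, by dominated convergence. Thus $J_n\to I$, and \eqref{eq:clt} completes the proof.
\end{proof}

\subsection{Constant patience-level MLE}
Now let $Y=\theta_0>0$, so that $h_\theta(x)=\one\{x\leqslant\theta\}$. The likelihood is zero below the largest observed waiting time, and is positive and non-increasing from there on. The MLE is therefore $\hat\theta_n=\max\{W_1,\ldots,W_n\}$. Put $\gamma:=v(\theta_0)/(1-P_\ell)$, which is positive by \eqref{eq:pos}.

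\begin{theorem}\label{thm:const}
As $n\to\infty$, we have $\hat\theta_n\to\theta_0$ almost surely, and
\[
\P\big(n(\theta_0-\hat\theta_n)\geqslant x\big)\to e^{-\gamma x},\qquad x\geqslant0.
\]
All moments of $n(\theta_0-\hat\theta_n)$ converge to those of this exponential law. In particular,
\[
n^2\,\mathrm{Var}[\theta_0-\hat\theta_n]\to\Big(\frac{1-P_\ell}{v(\theta_0)}\Big)^2.
\]
\end{theorem}

The proof, given in the appendix, uses the likelihood ratio of $\theta_0-x/n$ to $\theta_0$. This ratio has mean one. It equals the indicator of the event of interest times a bounded factor that converges to $e^{\gamma x}$.

\begin{remark}
The version of $v$ matters only if $V_0$ has an atom at $\theta_0$, for example if $s=1$ and $\P(B=\theta_0)>0$. The correct value is then the left-continuous one in \eqref{eq:dens}. \hfill$\diamond$
\end{remark}

\section{Concluding remarks}\label{sec:conc}
The bound \eqref{eq:hell} uses neither the parametrization nor the continuity of $h_0$. It holds for every estimator in $\mathcal H$ whose likelihood is at least that of $h_0$. Theorem~\ref{thm:cons} therefore also covers non-parametric maximum likelihood; non-parametric estimation is raised as a direction for further work in \cite{IRM}. A natural next step would be to bound the rate at which $\Delta_n$ vanishes.

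\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
Condition on $\F_{i-1}$, and let $r$ be the hazard rate of $A=A_i$. For $k\geqslant0$, Fubini's theorem gives
\begin{equation}\label{eq:haz}
\E\int_0^Ak(t)r(t)\diff t=\int_0^\infty k(t)r(t)\P(A>t)\diff t=\E k(A).
\end{equation}
The choice $k(t)=f((V_{i-1}-t)^+)$ proves (a), and with it the martingale property in (b).

Suppose $f$ is bounded, and put $K(t)=\int_0^tk(u)r(u)\diff u$. All terms below are integrable, since $r=\lambda$ after time $V_{i-1}$. We have $K(A)^2=\int_0^A2K(t)k(t)r(t)\diff t$, so \eqref{eq:haz} yields $\E K(A)^2=2\E[K(A)k(A)]$. Therefore $\E(k(A)-K(A))^2=\E k(A)^2$, which gives (b) for bounded $f$. For general $f$, let $f_j$ be its truncation at $\pm j$. Then $\xi_i(f_j)$ is Cauchy in $L^2$ by the bounded case, and converges to $\xi_i(f)$ in $L^1$ by (a). The identity passes to the limit.
\end{proof}

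\begin{proof}[Proof of Lemma \ref{lem:reach}]
Choose $b>0$ with $\P(B>b)>0$, and an integer $m>s(1+(1+x)/b)$. Consider the $m$ potential customers who follow customer $i$. With a probability $\delta>0$, and independently of $\F_i$, they all arrive within one time unit, have patience at least $x$, and require more than $b$ units of service.

Suppose this happens and $V_i,\ldots,V_{i+m-1}\leqslant x$. Then, one after another, all $m$ customers join, and they all start service within $1+x$ time units. But each server can start at most $1+(1+x)/b$ such services in that time. This contradicts the choice of $m$. The last claim follows by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
For $0<\epsilon\leqslant\theta_0$, let $d_\epsilon(y)$ be the length of $[0,y]\cap(\theta_0-\epsilon,\theta_0]$. By \eqref{eq:dyn},
\begin{equation}\label{eq:step}
\P(W_i\leqslant\theta_0-\epsilon\mid\F_{i-1})=e^{-\lambda d_\epsilon(V_{i-1})}.
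\end{equation}
Letting $\epsilon\downarrow0$ shows that $W_1<\theta_0$ a.s. Hence $\gamma=\lambda\P(V_0\geqslant\theta_0)$, by \eqref{eq:dens}.

\smallskip\noindent
\emph{$\rhd$ Limit law.} Fix $x>0$, and take $\epsilon=x/n$ with $n$ large. By \eqref{eq:step}, each factor $\one\{W_i\leqslant\theta_0-\epsilon\}\,e^{\lambda d_\epsilon(V_{i-1})}$ has conditional mean one. Multiplying over $i\leqslant n$ gives
\begin{equation}\label{eq:lr}
\E\big[\one\{n(\theta_0-\hat\theta_n)\geqslant x\}\,e^{S_n}\big]=1,
\qquad S_n:=\lambda\sum_{i=0}^{n-1}d_{x/n}(V_i)\in[0,\lambda x].
\end{equation}
For any $\eta>0$ and $n\geqslant x/\eta$,
\[
\frac{\lambda x}n\sum_{i=0}^{n-1}\one\{V_i\geqslant\theta_0\}
\leqslant S_n\leqslant
\frac{\lambda x}n\sum_{i=0}^{n-1}\one\{V_i>\theta_0-\eta\}.
\]
Applying the ergodic theorem and letting $\eta\downarrow0$, we find $S_n\to\gamma x$ a.s. By \eqref{eq:lr} and bounded convergence,
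\[
\big|1-e^{\gamma x}\,\P\big(n(\theta_0-\hat\theta_n)\geqslant x\big)\big|\leqslant\E\big|e^{S_n}-e^{\gamma x}\big|\to0.
\]

\smallskip\noindent
\emph{$\rhd$ Consistency and moments.} Take $m$ and $\delta$ from Lemma~\ref{lem:reach} at level $\theta_0$, and apply \eqref{eq:step} after the first $j\geqslant i$ with $V_j>\theta_0$. This shows that, given $\F_i$, one of $W_{i+1},\ldots,W_{i+m}$ exceeds $\theta_0-\epsilon$ with probability at least $\delta(1-e^{-\lambda\epsilon})$. Hence, for $n\geqslant m$ and $0<\epsilon\leqslant\theta_0$,
\[
\P(\theta_0-\hat\theta_n\geqslant\epsilon)\leqslant\exp\big(-\delta(1-e^{-\lambda\epsilon})\lfloor n/m\rfloor\big)\leqslant e^{-cn\epsilon},
\qquad c:=\frac{\delta(1-e^{-\lambda\theta_0})}{2m\theta_0}.
\]
For $\epsilon>\theta_0$ the probability is zero. The Borel--Cantelli lemma now gives $\hat\theta_n\to\theta_0$ a.s. With $\epsilon=x/n$, the tail of $n(\theta_0-\hat\theta_n)$ is bounded by $e^{-cx}$ uniformly in $n\geqslant m$, so all moments converge.
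\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm} under {\rm (B3)(ii)}]
The derivation of \eqref{eq:clt} did not use (B3). For small $t\in\mathbb R^p$, put $z_t=(h_{\theta_0+t}-h_0)/h_0$, again with $0/0=0$, and let $\phi(z)=z-\log(1+z)$. The $i$-th term of $\ell_n(\theta_0+t)-\ell_n(\theta_0)$ equals $\xi_i(z_t)-\phi(z_t(W_i))$. It is at most
\[
q_i(t):=\xi_i(z_t)-\phi\big(\max\{z_t(W_i),-\tfrac12\}\big),
\]
with equality when $z_t(W_i)\geqslant-\frac12$. In particular,
\[
q_i(t)=t^\top\xi_i(g)+\tfrac12t^\top\Psi_i(\theta_0)t+o(|t|^2)\qquad\text{as }t\to0.
\]

By (ii), $|z_t-t^\top g|\leqslant C|t|^2/h_0$ on $\{h_0>0\}$. Also $0\leqslant\phi(\max\{z,-\frac12\})\leqslant\min\{z^2,|z|\}$, which is at most $4a^2+2|b|$ if $z=a+b$. Therefore
\[
|q_i(t)-t^\top\xi_i(g)|\leqslant C'|t|^2\big(|g(W_i)|^2+1/h_0(W_i)+A_i\big).
\]
The bracket is integrable, since $\E[1/h_0(W_1)]\leqslant\mu(1)$. As in the treatment of $J_n$, dominated convergence and the ergodic theorem give, for any random $t_n\to0$ in probability,
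\begin{equation}\label{eq:quad}
\sum_{i=1}^nq_i(t_n)=\sqrt n\,t_n^\top Z_n-\tfrac n2\,t_n^\top I\,t_n+o_\P\big(n|t_n|^2\big).
\end{equation}

Let $u_n=I^{-1}Z_n=O_\P(1)$ and $t_n=u_n/\sqrt n$. The maximum of $n$ identically distributed integrable variables is $o_\P(n)$. Applied to $|g(W_i)|^2$ and $1/h_0(W_i)$, this gives $\max_{i\leqslant n}|z_{t_n}(W_i)|\to0$ in probability. So, with probability tending to one,
\[
\sum_{i=1}^nq_i(\hat\theta_n-\theta_0)
\geqslant\ell_n(\hat\theta_n)-\ell_n(\theta_0)
\geqslant\ell_n(\theta_0+t_n)-\ell_n(\theta_0)
=\sum_{i=1}^nq_i(t_n).
\]
Apply \eqref{eq:quad} to both ends and complete the square, as in the proof of \cite[Thm.~5.23]{vdV}. With $\hat u_n=\sqrt n(\hat\theta_n-\theta_0)$, we obtain
\[
(\hat u_n-u_n)^\top I\,(\hat u_n-u_n)\leqslant o_\P\big(|\hat u_n|^2+|u_n|^2\big).
\]
As $I$ is positive definite and $u_n=O_\P(1)$, it follows that $\hat u_n-u_n\to0$ in probability. The claim now follows from \eqref{eq:clt}.
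\end{proof}

\end{document}
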